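\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bFb}{\overline{\mathbf{F}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\NLk}{\operatorname{N}_{L,k}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremV}{Theorem V}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
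\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}
\title{Sums of units in almost all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which rational integers are sums of at most $k$ units in a typical number field of given degree? For all but $O(X^{1/2+\varepsilon})$ primitive fields of degree $n\geq 3$ and discriminant at most $X$, we show that only $-k,\ldots,k$ are. The number of fields of degree $n$ generated by an exceptional unit turns out to be $X^{(n-2)/(2n-2)+o(1)}$. More generally, a hyperbolic curve over a number field has no new integral points over $100\%$ of the extensions of any fixed degree, as conjectured by Khawaja and Siksek. The proofs use the recently established truncated height inequality of Vojta.
\end{abstract}

\maketitle

\section{Introduction}

Nagell \cite{Nagell} called a number field $L$ exceptional if $1$ is a sum of two units of its ring of integers $\OO_L$, and he asked which fields are exceptional. Jarden and Narkiewicz \cite[Problem C]{JN} asked about the size of the set
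$$\NLk:=\{u_1+\cdots+u_r\ :\ 0\leq r\leq k,\ u_i\in\OO_L^\times\}\cap\Z,$$
and Frei, Widmer and Ziegler \cite{FWZ} found the asymptotics of its counting function for quadratic fields. Sporadic relations between units make it hard to describe $\NLk$ exactly for every $L$. One may still hope to do so for almost every $L$.

\begin{problem}\label{prob}
Fix $n$ and $k$, and order the number fields $L$ of degree $n$ by discriminant. What is $\NLk$ for a typical $L$? How many $L$ are generated by a solution of the unit equation?
\end{problem}

Khawaja and Siksek \cite{KS1,KS2} proved that a fixed non-zero integer is a sum of two irrational units in $0\%$ of cubic fields. We are not aware of such a result in any higher degree. In this article we treat all degrees and all $k$.

We write $\Delta_L$ for the absolute value of the discriminant of $L$, and we let $X\geq 2$ and $\varepsilon>0$. A number field is \emph{primitive} if its only proper subfield is $\Q$. A field inherits all unit sums from its subfields, so the first question is most natural for primitive fields.

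\begin{theorem}\label{thm:sums}
Let $n\geq 3$ and $k\geq 1$. All but $O_{n,k,\varepsilon}(X^{1/2+\varepsilon})$ primitive number fields $L$ of degree $n$ with $\Delta_L\leq X$ satisfy
$$\NLk=\{-k,\ldots,k\}.$$
\end{theorem}

By \cite[Theorem 1.1]{EV} there are $\gg_n X^{1/2+1/n^2}$ fields of degree $n$ with group $S_n$ and $\Delta_L\leq X$. Hence, Theorem \ref{thm:sums} determines $\NLk$ for $100\%$ of the primitive fields of each degree $n\geq 3$, and in particular for $100\%$ of all fields of a given odd prime degree. For the second question we find the exact exponent.

\begin{theorem}\label{thm:exc}
Let $n\geq 3$ and $m\in\Z\smallsetminus\{0\}$. Let $E_{n,m}(X)$ be the number of fields $L$ of degree $n$ with $\Delta_L\leq X$ that have a generator $u$ with $u,m-u\in\OO_L^\times$. Then
$$X^{\frac{n-2}{2n-2}}\ll_{n,m}E_{n,m}(X)\ll_{n,m,\varepsilon}X^{\frac{n-2}{2n-2}+\varepsilon}\qquad(X\to\infty).$$
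\end{theorem}

For example, there are $X^{1/4+o(1)}$ exceptional cubic fields and $X^{3/8+o(1)}$ exceptional quintic fields with $\Delta_L\leq X$.

The units in Theorem \ref{thm:exc} are the integral points of $\PP^1\smallsetminus\{0,m,\infty\}$, and our method applies to every hyperbolic curve. Let $C$ be a smooth projective geometrically integral curve of genus $g$ over a number field $K$. Let $E$ be a reduced divisor, possibly empty, with $2g-2+\deg E>0$, and let $\cX$ be a model of $C\smallsetminus E$ of finite type over $\OO_K$. A point $P\in\cX(\OO_L)$ is \emph{new} if $K(P)=L$.

A \emph{family} consists of all extensions $L/K$ of a fixed degree $n\geq 2$ whose Galois group belongs to a given list of transitive subgroups of $S_n$, and which have given completions $L\otimes_KK_v$ at finitely many places $v$. Khawaja and Siksek \cite[\S1]{KS1} conjectured that $\cX$ has no new points over $100\%$ of the members of any family, ordered by discriminant.

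For a transitive group $G\subseteq S_n$, let $1/a(G)$ be the minimum of $n-\#\{\text{cycles of }\sigma\}$ over $1\neq\sigma\in G$. Malle \cite{Malle} predicts that $X^{a(G)+o(1)}$ extensions $L/K$ with $\Delta_L\leq X$ have group $G$. Our main result saves a power over this prediction.

\begin{theorem}\label{thm:main}
Let $\cX$ be as above, let $n\geq 2$, and let $G\subseteq S_n$ be transitive. There is $\delta>0$ such that the total number of new points of $\cX$, over all extensions $L/K$ of degree $n$ with group $G$ and $\Delta_L\leq X$, is
$$O_{\cX,n}\big(X^{\min\{1/2,\,a(G)\}-\delta}\big).$$
\end{theorem}

Because the exponent is always below $1/2$, we need only a weak lower bound for the number of fields to obtain a density statement.

\begin{corollary}\label{cor:KS}
The conjecture of Khawaja and Siksek holds for every hyperbolic curve over every number field and every family whose list of groups contains $S_n$. In particular, for each $n\geq 2$, a curve of genus at least two over $K$ has no new points over $100\%$ of the extensions of $K$ of degree $n$.
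\end{corollary}

Theorem \ref{thm:main} also gives the conjecture for every other family that is as large as Malle predicts, such as the non-empty families of abelian extensions (see \cite{FLN}). For arbitrary groups such a lower bound is a strong form of the inverse Galois problem, which we do not address.

The conjecture was previously known for projective curves with $n=2$ \cite{Quad}, and for the unit equation and certain other curves with $n=3$ \cite{KS1,KS2}. Further special families are treated in \cite{FKS,MT} and in the works listed in \cite[\S1]{KS1}. Granville \cite{Granville} used the $abc$ conjecture to count quadratic twists of hyperelliptic curves with rational points. Khawaja and Siksek \cite{KS3} gave conditions on $C$ and $n$ under which their conjecture follows from the $abc$ conjecture and Malle's conjecture. For the sets $\NLk$ in individual fields, see \cite{PVZ,TVY,VZ}.

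All our upper bounds rest on the truncated height inequality conjectured by Vojta \cite[Conjecture 2.3]{Vojta}, stated below as Theorem V. Its proof appeared in December 2026 in the preprint \cite{OAI}, and we use it as a black box. Independently of that preprint, our arguments derive the above results from Vojta's conjecture.

On a hyperbolic curve, Theorem V bounds the height of an integral point by a power of $\Delta_L$. This alone leaves far too many candidates. To count them we attach to each point a lattice of cotangent vectors of covolume at most about $\Delta_L^{1/2}$. If there were too many points, then those that are $p$-adically close would produce a non-zero differential form that is adelically small. We rule this out by combining Theorem V in high dimension with the theorem of Campana and P\u{a}un \cite{CP} on foliations.

Several ingredients have precedents. Slopes of tangent lattices at rational points were introduced by Peyre \cite{Peyre}, and \cite{CP} was applied to the analogous slopes over function fields by Lehmann, Riedl and Tanimoto \cite{LRT}. McKinnon \cite{McK} deduced from Vojta's conjecture that rational points repel each other. High powers of a variety were used by Caporaso, Harris and Mazur \cite{CHM}, and Theorem V has been applied to other counting problems in \cite{Cond,Manin}. Our subdivision into $p$-adic discs follows Heath-Brown's determinant method \cite{HB}.

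The remaining sections are organised as follows. In Section \ref{sec:red} we reduce to points of small height. Section \ref{sec:sub} bounds the heights attached to subsheaves of the cotangent bundle, and in Section \ref{sec:van} we deduce that small differential forms vanish. The lattices are constructed in Section \ref{sec:lat} and used to count points in Section \ref{sec:count}. The results stated above are proved in Section \ref{sec:proofs}.

\section{Reduction to points of small height}\label{sec:red}

All heights $h$ are absolute and logarithmic. We write $N_S^{(1)}(D,x)$ for the truncated counting function. It is the sum of $\log(\operatorname{Norm}\mathfrak{p})/[K(x):\Q]$ over the primes $\mathfrak{p}$ of $K(x)$ not above $S$ at which $x$ meets $D$ in a fixed model.

\begin{theoremV}[{\cite[Theorem A]{OAI}}]
Let $W$ be a smooth projective variety over a number field $K$, let $D$ be a reduced normal crossings divisor and $H$ an ample divisor on $W$, and let $S$ be a finite set of places. For $r\in\N$ and $\varepsilon>0$ there is a proper closed subset $Z\subset W$ such that
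$$h_{K_W+D}(x)\leq N^{(1)}_S(D,x)+\frac{\log\Delta_{K(x)}}{[K(x):\Q]}+\varepsilon h_H(x)+O(1)$$
for all $x\in W(\overline K)\smallsetminus Z$ with $[K(x):K]\leq r$.
\end{theoremV}

From now on, $C$ is a smooth projective integral curve over $\Q$ with a fixed projective embedding, and $E$ is a reduced divisor on $C$. We do not require $C$ to be geometrically connected, so curves over number fields are included. A \emph{point of degree $n$} is a closed point $P$ of $C\smallsetminus E$ whose residue field $L=\Q(P)$ has degree $n$.

Let $S\ni\infty$ be a finite set of places of $\Q$ such that $C$ has a smooth projective model over the ring $\Z_S$ of $S$-integers. Let $\cU$ be the complement of the closure of $E$ in this model. We call $P$ \emph{$S$-integral} if it extends to a point of $\cU(\OO_L\otimes\Z_S)$. Enlarging $S$ preserves this property. Implied constants may depend on $C$, $E$, $S$ and $n$.

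\begin{lemma}\label{lem:curve}
Every point $P$ of degree $n$ satisfies $\log\Delta_L\ll h(P)+1$. If $K_C+E$ is ample and $P$ is $S$-integral, then also $h(P)\ll\log\Delta_L+1$.
\end{lemma}
\begin{proof}
Some linear combination of the affine coordinates of $P$ with bounded integer coefficients generates $L$. Clearing denominators gives an integral generator of height $\ll h(P)+1$, whose discriminant is a multiple of $\Delta_L$. The second assertion is Theorem V for $(C,E)$.
\end{proof}

The argument for the next lemma also appears in \cite[\S\S2--3]{Kr}, and in the work of Goel cited there.

\begin{lemma}\label{lem:subsum}
Let $u_1,\ldots,u_r$ be units in a field $M$ of degree at most $n$. If $1+u_1+\cdots+u_r=0$ and no non-empty proper subsum vanishes, then $h(u_i)\ll_{n,r}\log\Delta_M+1$.
\end{lemma}
\begin{proof}
Let $Y$ be a geometrically irreducible closed subvariety of the hyperplane $1+y_1+\cdots+y_r=0$ in $\mathbb{G}_m^r$, defined over some number field. We prove the bound for the solutions on $Y$ by induction on $\dim Y$. The case of a point is clear.

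Suppose that $Y$ is stable under a non-trivial one-parameter subgroup $t\mapsto(t^{a_1},\ldots,t^{a_r})$. A solution on $Y$ would satisfy $1+\sum u_it^{a_i}=0$ identically in $t$, and the coefficient of $t^0$ would be a vanishing proper subsum. So there are no solutions on $Y$.

Otherwise $Y$ has finite stabiliser, and hence is of logarithmic general type \cite[Theorem 3]{Abr}. Thus there is a pair $(W,D)$ as in Theorem V with $K_W+D$ big, and a proper birational morphism $W\smallsetminus D\to Y$. Outside a proper closed subset, the solutions lift to points $x$ with $N_S^{(1)}(D,x)=0$ for a suitable fixed $S$, and with $h_H(x)\ll h_{K_W+D}(x)+O(1)$. Theorem V now gives the bound outside a proper closed subset of $Y$. We apply the induction hypothesis to its components.
\end{proof}

\begin{proposition}\label{prop:red}
There is $A=A(n,k)$ such that every primitive non-normal field $L$ of degree $n$ with $\NLk\neq\{-k,\ldots,k\}$ is generated by a unit $u$ with $h(u)\leq A\log\Delta_L$.
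\end{proposition}
\begin{proof}
Some integer of modulus greater than $k$ is a sum of at most $k$ units. Delete all summands $\pm1$ and all pairs $u,-u$. This leaves a non-empty sum $u_1+\cdots+u_r\in\Z$ with $u_i\notin\Q$ and $u_i\neq-u_j$ for all $i,j$. Choose an embedding $\sigma$ with $\sigma L\neq L$, so that $L\cap\sigma L=\Q$. Let
$$\sum_{i\in I}u_i-\sum_{j\in J}\sigma u_j=0$$
be a minimal non-empty vanishing subsum of $\sum u_i-\sum\sigma u_j=0$. Apply Lemma \ref{lem:subsum} in $M=L\cdot\sigma L$, for which $\log\Delta_M\ll_n\log\Delta_L$. It gives $h(u_i/u_j)\ll_{n,k}\log\Delta_L$ whenever $i,j\in I$ or $i,j\in J$.

If one of these quotients is irrational, it generates $L$ and we are done. Otherwise they all equal $1$. Then $I$ and $J$ are non-empty and $|I|u_i=|J|\sigma u_j$ for $i\in I$, $j\in J$. Hence $u_i\in L\cap\sigma L=\Q$, a contradiction.
\end{proof}

\section{Subsheaves of the cotangent bundle}\label{sec:sub}

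We will argue by contradiction along a sequence $X_j\to\infty$. To avoid passing to subsequences repeatedly, we fix a non-principal ultrafilter on $\N$ and write $A^*$ for the ultrapower of a set $A$. Elements of $A\subseteq A^*$ are called \emph{standard}, and ultraproducts of subsets of $A$ are called \emph{internal}. When working in the ultrapower, $X$ denotes $(X_j)\in\R^*$, and $a\ll b$ means $|a|\leq cb$ for some standard $c$.

Let $\bFb\subset\Qb^*$ be the field of all sequences $z=(z_j)$ of bounded degree with $h(z)\ll\log X$. It is an algebraic closure of $\bF:=\bFb\cap\Q^*$. A \emph{model} of a finitely generated subfield $F\subset\bF$ is a smooth projective variety $W$ over $\Q$ with function field $F$. It is geometrically integral, as $\Q$ is algebraically closed in $\Q^*$. The inclusion $F\subset\Q^*$ defines a point $x=(x_j)\in W(\Q)^*$, which lies in no proper closed subset of $W$. For a line bundle $\cL$ on $W_{\Qb}$ we put
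$$\alpha(\cL):=\lim_j\frac{h_{\cL}(x_j)}{\log X_j}\in\R,$$
the limit being taken along the ultrafilter. This is compatible with pull-back to higher models. The main result of this section is the following.

\begin{proposition}\label{prop:sub}
Every invertible subsheaf $\cL\subseteq\Omega_W$ satisfies $\alpha(\cL)\leq0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:sub}}
The homomorphism $\alpha$ is non-negative on effective divisors. If $\mathcal N$ is numerically trivial and $H$ is ample, then $H+k\mathcal N$ is ample for all $k\in\Z$, whence $\alpha(\mathcal N)=0$. So $\alpha$ is a movable class on $W_\C$ in the sense of \cite[Definition 2.1]{CP}. It is Galois invariant because the $x_j$ are rational. We use three known results.

\begin{enumerate}[(a)]
\item Torsion-free sheaves on $W_\C$ have Harder--Narasimhan filtrations for the slope $\mu=\alpha(\det)/\operatorname{rank}$. The minimal slope is additive on tensor products modulo torsion (\cite{GKP}, \cite[\S2]{CP}).
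\item A foliation $\cF\subseteq T_{W_\C}$ with $\mu_{\min}(\cF)>0$ has algebraic leaves \cite[Theorem 1.1]{CP}.
\item A dominant rational map of projective varieties over $\Q$ is birational to a toroidal morphism $f:(W',D')\to(Z,D)$ of smooth projective varieties with simple normal crossings divisors. Here $W'$ may be chosen to dominate the given source \cite[Theorem 1.1]{ADK}.
\end{enumerate}
In (c), the map $f$ is formally locally a dominant monomial map. Thus $f^{-1}(D)\subseteq D'$, and $f^*\Omega_Z(\log D)$ is a subbundle of $\Omega_{W'}(\log D')$.

Suppose that $\alpha(\cL)>0$. The image of $T_W\to\cL^{-1}$ has negative slope, so $\mu_{\min}(T_W)<0$. Let $\cF$ be the largest step of the Harder--Narasimhan filtration of $T_W$ whose slopes are all positive; possibly $\cF=0$. The quotient $\cQ=T_W/\cF$ has rank $q\geq1$. Its slopes are all $\leq0$, and one of them is negative. Therefore the invertible sheaf $\cM:=(\bigwedge^q\cQ)^\vee\subseteq\Omega^q_W$ satisfies
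\begin{equation}\label{eq:pos}
\alpha(\cM)>0.
\end{equation}

If $\cF\neq0$, the Lie bracket induces a linear map $\cF\otimes\cF\to\cQ$. It vanishes by (a), since $2\mu_{\min}(\cF)>0\geq\mu_{\max}(\cQ)$. So $\cF$ is a foliation, and by (b) its field of rational first integrals has transcendence degree $q$. The last statement is trivial if $\cF=0$. As $\alpha$ is Galois invariant, $\cF$ and this field are defined over $\Q$. We obtain a dominant rational map $f:W\dashrightarrow Z$ over $\Q$, with $\dim Z=q$, such that $\cM$ agrees generically with $f^*\Omega_Z^q$. Passing to a higher model and pulling back $\cM$, we may assume that $f:(W,D')\to(Z,D)$ is as in (c).

Let $D''=(f^*D)_{\mathrm{red}}$. We claim that
\begin{equation}\label{eq:incl}
\cM\subseteq\OO_W\big(f^*(K_Z+D)-D''\big).
\end{equation}
Indeed, $f^*\Omega^q_Z(\log D)$ is a subbundle of $\Omega^q_W(\log D')$, so it contains $\cM$. Let $D_0$ be a component of $D''$, and let $z$ be a local equation of $D$. Then $f^*(dz/z)$ has non-zero residue along $D_0$. Hence, at the generic point of $D_0$, the subbundle $f^*\Omega_Z(\log D)$ has a basis with residues $1,0,\ldots,0$. It extends to a basis of $\Omega_W(\log D')$ by forms with residue $0$, so its exterior product has a pole along $D_0$. Since the sections of $\cM$ are regular forms, \eqref{eq:incl} follows.

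Apart from a fixed finite set of primes, $f(x_j)$ meets $D$ only at primes where $x_j$ meets $D''$. As $f(x)$ avoids every proper closed subset of $Z$, Theorem V gives
$$h_{K_Z+D}(f(x))\leq h_{D''}(x)+\varepsilon h_H(f(x))+O(1)$$
for every standard $\varepsilon>0$. Thus $\alpha(f^*(K_Z+D)-D'')\leq0$. This contradicts \eqref{eq:pos} and \eqref{eq:incl}.\qed

\section{Vanishing of small differential forms}\label{sec:van}

For each place of $\Q$ we fix an extension to $\Qb$ of the usual absolute value. A place in the ultrapower is a sequence $v=(v_j)$ of places of $\Q$; it is either standard or a non-standard prime. In both cases
$$\OO_v:=\{z\in\bFb\ :\ |z|_v\ll1\}$$
is a valuation ring of $\bFb$ that contains $\Q$. For a field $F$ we write $\Omega_F=\Omega_{F/\Q}$. In characteristic zero, $\Omega_F\otimes_FF_1\to\Omega_{F_1}$ is injective for every extension $F_1/F$, and bijective if the extension is algebraic.

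\begin{definition}
Let $\lambda\in\Omega_{\bFb}$, and let $S\ni\infty$ be a finite set of standard places.
\begin{enumerate}[(i)]
\item For a standard place $v$ and $e\in\R$, we say that $\lambda$ has \emph{size at most $X^e$ at $v$} if it is a finite sum of terms $a\,dz/z$ with $a,z\in\bFb$, $z\neq0$ and $|a|_v\ll X^e$.
\item We call $\lambda$ \emph{$S$-integral} if there is a finite set $\Phi\subset\bFb$ with the following property. For every place $v\notin S$, standard or not, $\lambda$ is a $\Q$-linear combination of forms $a\,db$ with $a,b\in\Phi\cap\OO_v$.
\end{enumerate}
\end{definition}

The $S$-integral forms are a module over $\Z^*\cap\bF$. The next result is a substitute for the product formula.

\begin{proposition}\label{prop:van}
Let $\lambda\in\Omega_{\bF}$ be $S$-integral and of size at most $X^{e_v}$ at each $v\in S$. If $\sum_{v\in S}e_v<0$, then $\lambda=0$.
\end{proposition}

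\subsection{Proof of Proposition \ref{prop:van}}

\begin{lemma}\label{lem:model}
Let $F\subset\bF$ be finitely generated, and let $\Phi\subset\bFb$ be a finite set of elements algebraic over $F$. There is a model $W$ of $F$ such that the following holds for every place $v$. If $\lambda\in\Omega_F$ is a $\Q$-linear combination of forms $a\,db$ with $a,b\in\Phi\cap\OO_v$, then $\lambda$ is regular at the centre of $\OO_v\cap F$ on $W$.
\end{lemma}
\begin{proof}
Choose $W$ so that, for each $\varphi\in\Phi$, the coefficients of the minimal polynomial of $\varphi$ over $F$ define a morphism from $W$ to projective space. Let $W_1$ be the normalisation of $W$ in $F(\Phi)$. The closure of the graph of $\varphi$ in $W_1\times\PP^1$ is finite and birational over $W_1$, so $\varphi$ is a morphism $W_1\to\PP^1$. Let $y\in W$ and $y_1\in W_1$ be the centres of $\OO_v$. The elements of $\Phi\cap\OO_v$ are then regular at $y_1$.

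Let $Y\ni y$ be a prime divisor of $W$. By going-down, there is a prime divisor $Y_1\ni y_1$ above it, and $\lambda$ is regular at the generic point of $Y_1$. Write $\lambda=\sum f_i\,dz_i$ in local coordinates in which $Y$ is given by $z_1=0$. In characteristic zero, $dz_1/z_1,dz_2,dz_3,\ldots$ is a basis of the logarithmic forms along $Y_1$, and only its first member has non-zero residue. Hence $f_2,f_3,\ldots$ are regular along $Y_1$, and $z_1f_1$ vanishes along $Y_1$. These functions lie in $F$, so the same holds along $Y$. Thus $\lambda$ has no pole along any divisor through the smooth point $y$, and is regular at $y$.
\end{proof}

Suppose that $\lambda\neq0$. Fix a standard $\eta>0$ with $\sum_{v\in S}(e_v+\eta)<0$, and choose $t_v\in\bF^\times$ with $|t_v|_v\asymp X^{e_v+\eta}$ for $v\in S$.

We first remove the logarithmic poles. Let $v\in S$ and $z\in\bFb^\times$, so that $\log|z|_v\ll\log X$. For a large standard integer $r$, choose $s\in\bF^\times$ with $|s^r|_v\asymp|z|_v$, and put $u=z/s^r$. Then $u,u^{-1}\in\OO_v$, and one of the two elements $s_1=s^{\pm1}$ satisfies $X^{-\eta}\ll|s_1|_v\leq1$. Moreover,
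$$dz/z=u^{-1}du\pm rs_1^{-1}ds_1.$$
After enlarging $\Phi$, we may therefore assume for each $v\in S$ that $\lambda/t_v$ is a $\Q$-linear combination of forms $a\,db$ with $a,b\in\Phi\cap\OO_v$.

Choose a finitely generated field $F\subset\bF$ that contains the $t_v$, such that $\lambda\in\Omega_F$ and $\Phi$ is algebraic over $F$. Let $W$ be as in Lemma \ref{lem:model}. Embed $W$ in projective space, with non-zero coordinates $w_0,w_1,\ldots$, in such a way that $T_W(1)$ is generated by global sections $\theta_1,\theta_2,\ldots$. Consider the elements $\xi_a=w_a/w_0$ and $f_i=\langle\lambda,\theta_i\rangle/w_0$ of $F\subset\Q^*$, and put
$$\|\lambda\|_v:=\frac{\max_i|f_i|_v}{\max_a|\xi_a|_v}.$$
If $|\xi_a|_v$ is maximal, then the centre of $\OO_v$ lies in the chart $w_a\neq0$. If $\lambda$ is regular at this centre, then so are the $f_i/\xi_a$, and thus $\|\lambda\|_v\ll1$. By Lemma \ref{lem:model} this holds for all $v\notin S$. In the same way, $\|\lambda\|_v\ll|t_v|_v$ for $v\in S$.

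For a non-standard prime $v$, the number $\|\lambda\|_v$ is a power of $v$, so $\|\lambda\|_v\ll1$ forces $\|\lambda\|_v\leq1$. The largest prime with $\|\lambda\|_v>1$, if there is one, is therefore standard. Summing over all places, we obtain
\begin{equation}\label{eq:small}
h(f_1:f_2:\cdots)-h(x)=\sum_v\log\|\lambda\|_v\leq\sum_{v\in S}(e_v+\eta)\log X+O(1).
\end{equation}

Let $\pi:W'\to W$ be a higher model on which $(f_1:f_2:\cdots)$ is a morphism. Contraction with $\lambda$ maps $\pi^*T_W$ onto an invertible sheaf $\cL^{-1}$, and this morphism is given by generating sections of $\cL^{-1}\otimes\pi^*\OO(1)$. So the left-hand side of \eqref{eq:small} is $-h_\cL(x)+O(1)$, and $\alpha(\cL)>0$. As $\cL\subseteq\pi^*\Omega_W\subseteq\Omega_{W'}$, this contradicts Proposition \ref{prop:sub}.\qed

\section{Lattices of cotangent vectors}\label{sec:lat}

We return to $C$, $E$, $S$ and $n$ as in Section \ref{sec:red}. A \emph{chart} is an affine open subset of $\cU$ together with a regular function $z$ on it such that $dz$ generates $\Omega_{\cU/\Z_S}$. We enlarge $S$ so that it contains all primes up to $n$, and so that there is a finite list of charts with the property that any $n$ geometric points of a fibre of $\cU$ lie in a common chart. On the generic fibre such a list exists, by weak approximation and the quasi-compactness of $(C\smallsetminus E)^n$, and it spreads out.

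We metrise $\Omega_C(E)$ by means of the model at the places outside $S$, and by any continuous metrics at the places in $S$. Let $P$ be an $S$-integral point of degree $n$. Write $\fd$ for the different of $L=\Q(P)$, and $R_L$ for the product of the primes dividing $\Delta_L$. The cotangent space of $C$ at $P$ is a line over $L$. For $\gamma$ in this line and $\sigma:L\to\Qb$, let $\|\gamma\|_{\sigma,v}$ be the $v$-adic norm of $\sigma\gamma$. For $\gamma\neq0$ we have
\begin{equation}\label{eq:prod}
\prod_v\prod_\sigma\|\gamma\|_{\sigma,v}=B^{-n},\qquad\text{where }\log B=h_{K_C+E}(P)+O(1)
\end{equation}
and $B=B(P)$ is independent of $\gamma$. We consider the lattice
$$\Gamma_P:=\{\gamma\ :\ \|\gamma\|_{\sigma,v}\leq1\text{ for all }\sigma\text{ and all }v\neq\infty\}$$
of rank $n$, with the norm $\|\gamma\|=\max_\sigma\|\gamma\|_{\sigma,\infty}$. If $\Gamma$ is a lattice of rank $n$ in the cotangent space, with successive minima $\mu_1\leq\cdots\leq\mu_n$, we put
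$$M(\Gamma):=\prod_{i=1}^n\max\{1,\mu_i\}.$$

\begin{proposition}\label{prop:minima}
Suppose that $n\geq2$ and that $K_C+E$ is ample or trivial.
\begin{enumerate}[(i)]
\item We have $M(\Gamma_P)\ll1+\Delta_L^{1/2}/B$.
\item If $\Gamma\subseteq\fd^{-1}\Gamma_P$ has index at most $R_L$, then $M(\Gamma)\ll1+R_L/B$.
\item If $C=\PP^1$ and $E=\{0,m,\infty\}$, then $M(\Gamma_P)\ll\Delta_L^{(n-2)/(2n-2)}$.
\end{enumerate}
\end{proposition}

Now let $P=(P_j)$ be a sequence of $S$-integral points of degree $n$ with $h(P)\ll\log X$. Then $\log\Delta_L\ll\log X$ by Lemma \ref{lem:curve}. Let $\gamma=(\gamma_j)\in\fd^{-1}\Gamma_P$ satisfy $\|\gamma\|\ll X^e$ with $e\in\R$. Write $\gamma=b\,dz$, where $z\in\Q(C)$ and $dz$ has neither a zero nor a pole at $P$. From $|\sigma b|_v=\|\gamma\|_{\sigma,v}/\|dz\|_{\sigma,v}$ we get $h(b)\ll\log X$. So we can define
$$\lambda(\gamma):=\sum_\sigma\sigma(b)\,d\big(\sigma z(P)\big).$$
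By the chain rule, each summand is independent of $z$. The sum is a trace, so it lies in $\Omega_{\bF}$.

\begin{proposition}\label{prop:trace}
For each $S$-integral point $P$ of degree $n$ one can choose a sublattice $\Gamma_P'\subseteq\fd^{-1}\Gamma_P$ of index at most $R_L$, such that the following holds. If $P=(P_j)$, $\gamma$ and $e$ are as above, and $\gamma$ lies in $\Gamma_P$ or in $\Gamma'_P$, then $\lambda(\gamma)$ is $S$-integral. Moreover, it has size at most $X^e$ at $\infty$, and size at most $1$ at the other places in $S$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:minima}}
The hypothesis gives $B\gg1$. By \eqref{eq:prod} and Minkowski's second theorem, the minima of $\Gamma_P$ satisfy
\begin{equation}\label{eq:mink}
\mu_1\geq B^{-1},\qquad\mu_1\cdots\mu_n\asymp\Delta_L^{1/2}B^{-n}.
\end{equation}
If exactly $r\geq1$ of them exceed $1$, it follows that $M(\Gamma_P)\ll\Delta_L^{1/2}B^{-r}$. This proves (i).

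Under the trace pairing, the dual of $\fd^{-1}\Gamma_P$ consists of the tangent vectors $\xi$ with $\langle\xi,\Gamma_P\rangle\subseteq\OO_L$. By \eqref{eq:prod}, each such $\xi\neq0$ has archimedean norm $\gg B$. By Mahler's transference theorem, all minima $\nu_i$ of $\fd^{-1}\Gamma_P$ are $\ll B^{-1}$. The minima $\nu_i'$ of $\Gamma$ satisfy $\nu_i'\geq\nu_i$ and $\prod_i\nu_i'/\nu_i\ll R_L$. If exactly $r\geq1$ of them exceed $1$, then $M(\Gamma)\ll R_LB^{-r}$. This proves (ii).

For (iii) we refine Silverman's bound for the discriminant in terms of the height \cite{Sil}. Let $\gamma_1,\ldots,\gamma_n\in\Gamma_P$ be independent vectors attaining the minima, and put $x_i=\gamma_i/\gamma_1\in L$. If $x$ is the coordinate on $\PP^1$, then $dx/x$ and $dx/(x-m)$ are global sections of $\Omega_C(E)$. Fixed integer multiples of them give vectors in $\Gamma_P$ whose norms are at most a constant $c\geq1$ and whose quotient generates $L$. Let $r$ be maximal with $\mu_r\leq c$. Then $L=\Q(x_1,\ldots,x_r)$. For embeddings $\sigma\neq\tau$, let $i=i(\sigma,\tau)\leq r$ be minimal with $\sigma x_i\neq\tau x_i$. The product over ordered pairs
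$$\Pi:=\prod_{\sigma\neq\tau}\big(\sigma x_{i(\sigma,\tau)}-\tau x_{i(\sigma,\tau)}\big)$$
is a non-zero rational number. Since $|\sigma x_i|_v=\|\gamma_i\|_{\sigma,v}/\|\gamma_1\|_{\sigma,v}$, we have
\begin{equation}\label{eq:diff}
|\sigma x_i-\tau x_i|_v\,\|\gamma_1\|_{\sigma,v}\|\gamma_1\|_{\tau,v}\leq
\begin{cases}2\mu_1\mu_i&\text{if }v=\infty,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

Let $v=\ell\notin S$, and write $\gamma_i=b_i\,dz$ in a chart containing the reduction of $P$ modulo $\ell$. The left-hand side of \eqref{eq:diff} equals $|\sigma b_i\,\tau b_1-\tau b_i\,\sigma b_1|_\ell$. The prime $\ell>n$ is tame. If $\sigma$ and $\tau$ lie in the same orbit of inertia, of length $e$, this quantity is therefore at most $\ell^{-1/e}$. Such an orbit contains $e(e-1)$ ordered pairs, and the sum of $e-1$ over all orbits is $\operatorname{ord}_\ell\Delta_L$. The primes in $S$ contribute a bounded factor to $\Delta_L$. The product formula for $\Pi$ and \eqref{eq:prod} now give
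\begin{equation}\label{eq:disc}
\Delta_LB^{-2n(n-1)}\ll\prod_{\sigma\neq\tau}\mu_1\mu_{i(\sigma,\tau)}.
\end{equation}

Put $s_i=\log(c/\mu_i)\geq0$ for $i\leq r$, and $s_{r+1}=0$. The field $\Q(x_1,\ldots,x_t)$ has degree at least $t$, so at least $n^2(1-1/t)$ pairs satisfy $i(\sigma,\tau)\leq t$. Moreover,
$$n(n-1)+n^2(1-1/t)\geq2(n-1)t\qquad(1\leq t\leq n),$$
because the left-hand side is concave in $t$ and the inequality holds for $t=1$ and $t=n$. Hence
$$\sum_{\sigma\neq\tau}(s_1+s_{i(\sigma,\tau)})\geq\sum_{t=1}^r2(n-1)t\,(s_t-s_{t+1})=2(n-1)\sum_{t=1}^rs_t.$$
With \eqref{eq:disc}, this shows that $\exp(\sum s_t)\ll B^n\Delta_L^{-1/(2n-2)}$. Since $M(\Gamma_P)\leq\mu_1\cdots\mu_n\exp(\sum s_t)$, assertion (iii) follows from \eqref{eq:mink}.\qed

\subsection{Proof of Proposition \ref{prop:trace}}
Let $v\in S$. By compactness, each $\sigma P_j$ converges $v$-adically along the ultrafilter. Choose $z\in\Q(C)$ such that $dz/z$ generates $\Omega_C(E)$ near the limit. Then the summand of $\lambda(\gamma)$ indexed by $\sigma$ has the form $a\,d(\sigma z(P))/\sigma z(P)$ with $|a|_v\ll\|\gamma\|_{\sigma,v}$. For finite $v$ this is $\ll1$, because the exponents of $\fd$ above $v$ are bounded. This proves the assertions about size for all $\gamma\in\fd^{-1}\Gamma_P$.

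Now let $\ell\notin S$ be a prime. Choose a chart containing the reduction of $P$ modulo $\ell$, and write $\gamma=b\,dz$. If $\gamma\in\Gamma_P$ or $\ell\nmid\Delta_L$, then $b$ and $z(P)$ are integral above $\ell$, so the definition of $\lambda(\gamma)$ is an expression of the required kind. There are only finitely many charts, so this settles the case of $\Gamma_P$. It remains to define $\Gamma_P'$ and to treat the primes dividing $R$, the part of $R_L$ coprime to $S$. If $R=1$, we take $\Gamma'_P=\fd^{-1}\Gamma_P$.

Let $R>1$. The ring $\OO_L/\ell\OO_L$ is monogenic for $\ell>n$. By the Chinese remainder theorem, there is $\vartheta\in\OO_L$ such that $\Z[\vartheta]$ has finite index coprime to $R$. Reducing its coordinates in a reduced basis modulo $R$, we arrange that $h(\vartheta)\ll\log\Delta_L$. Let $f$ be its minimal polynomial. For $\ell\mid R$, Dedekind's theorem gives
$$f\equiv g:=\prod_{i=1}^ng_i^{\,i}\pmod\ell,$$
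where the monic polynomial $g_i$ is the product of the factors that belong to the primes of ramification index $i$. We sort the primes $\ell\mid R$ into $O(1)$ classes, according to the chosen chart and the degrees of the $g_i$. By the Chinese remainder theorem, we may use the same $g_i\in\Z[T]$, with coefficients in $[0,R]$, for all primes in one class.

Fix a class and a prime $\ell$ in it. Write $f=g+R\rho$ and $z(P)=\varphi(\vartheta)$, where $\rho,\varphi\in\Q[T]$ have degree less than $n$. Their coefficients are $\ell$-integral. At a prime above $\ell$ of ramification index $i$, the element $f'(\vartheta)$ has valuation $i-1$ and $g_i(\vartheta)$ has positive valuation. Hence
\begin{equation}\label{eq:int}
\frac{R}{f'(\vartheta)},\qquad\frac{g(\vartheta)}{f'(\vartheta)},\qquad\frac{(g/g_i)(\vartheta)}{f'(\vartheta)}\quad(1\leq i\leq n)
\end{equation}
are integral at all primes above $\ell$. For $\gamma=b\,dz\in\fd^{-1}\Gamma_P$, the rational number
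$$a_\ell(\gamma):=\Tr_{L/\Q}\big(b\,\varphi'(\vartheta)g(\vartheta)/f'(\vartheta)\big)$$
is therefore $\ell$-integral. We define $\Gamma_P'$ by the congruences $a_\ell(\gamma)\equiv0\pmod\ell$ for all $\ell\mid R$. Its index is at most $R$.

For a sequence $P=(P_j)$, all the quantities just introduced lie in $\bFb$. For a polynomial $\psi=\sum c_iT^i$ write $\psi^d=\sum\vartheta^i\,dc_i$. Differentiating $g(\vartheta)+R\rho(\vartheta)=0$ and $z(P)=\varphi(\vartheta)$, we find
$$f'(\vartheta)\,d\vartheta=g(\vartheta)\frac{dR}{R}-\sum_ii\,(g/g_i)(\vartheta)\,g_i^d-R\rho^d,\qquad d\big(z(P)\big)=\varphi^d+\varphi'(\vartheta)\,d\vartheta.$$
We substitute the first identity into the second, multiply by $b$ and take traces. This gives
$$\lambda(\gamma)=\frac{a_\ell(\gamma)}{R}\,dR+\sum_c a_c\,dc,$$
where $c$ runs over the coefficients of $\varphi$, $\rho$ and the $g_i$. By \eqref{eq:int}, each $a_c$ is the trace of $b$ times an element integral above $\ell$, so it is $\ell$-integral. If $\gamma\in\Gamma_P'$, then $a_\ell(\gamma)/R$ is $\ell$-integral too. The expression depends only on the class of $\ell$, so one finite set $\Phi$ serves for all $\ell$.\qed

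\section{Counting integral points}\label{sec:count}

This section shows that the quantity $M$ controls the number of points.

\begin{proposition}\label{prop:count}
Fix $C,E,S,n$ and real numbers $A,\theta,\varepsilon>0$. The number of $S$-integral points $P$ of degree $n$ with
$$h(P)\leq A\log X\qquad\text{and}\qquad\min\{M(\Gamma_P),M(\Gamma_P')\}\leq X^\theta$$
is $O(X^{\theta+\varepsilon})$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:count}}
We need a variant of a theorem of Oesterl\'e \cite{Oes}.

\begin{lemma}\label{lem:cover}
Let $V\subseteq\Qb_p^{\,s}$ be an algebraic set of dimension at most $r$, defined by equations of degree at most $d$, and let $0\leq k\leq l$. The points of $V\cap\Z_p^s$ in a given residue class modulo $p^k$ lie in $O_{s,d}(p^{(l-k)r})$ classes modulo $p^l$.
\end{lemma}
\begin{proof}
After an affine change of variables we may assume that $k=0$. For $y\in\Z_p^s$, Lucas' theorem shows that the polynomial
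$$\prod_{a=1}^s\binom{T_a-y_a-1}{p^l-1}$$
takes values $\equiv1\pmod p$ on $y+p^l\Z_p^s$, and values $\equiv0\pmod p$ elsewhere on $\Z_p^s$. Points $y\in V$ that are distinct modulo $p^l$ thus give linearly independent polynomial functions on $V$ of degree at most $sp^l$. By B\'ezout's theorem and the standard bound for Hilbert functions \cite{Chardin}, there are $O_{s,d}(p^{lr})$ of them.
\end{proof}

Suppose that the proposition fails. By Northcott's theorem there is then a sequence $X_j\to\infty$ for which there are at least $X_j^{\theta+\varepsilon}$ such points. Put $\eta=\varepsilon/(3n)$. Fix a prime $p\notin S$ and an embedding $\Qb\subset\Qb_p$ that induces $|\cdot|_p$. At the cost of a bounded factor, we may keep only points with the following data in common.

\begin{itemize}
\item The algebra $L\otimes\Q_p$ is identified with a fixed \'etale algebra $\cA$.
\item The reduction of $P$ modulo $p$ lies in a fixed chart, whose coordinate ring has generators $z_1=z,z_2,\ldots,z_r$.
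\item One of $\Gamma_P$, $\Gamma_P'$ contains independent vectors $\gamma_1,\ldots,\gamma_n$ with $\|\gamma_i\|\leq X_j^{e_i}$. Here $0\leq e_1\leq\cdots\leq e_n$ are fixed multiples of $\eta$ with $\sum e_i\leq\theta+n\eta$.
\end{itemize}

Put $s=nr$, and attach to $P$ the vector $y=(y_1,\ldots,y_s)$ of all $\sigma z_a(P)$, where $\sigma$ runs over the homomorphisms $\cA\to\Qb_p$. This vector determines $P$. It lies in the image $\Lambda$ of $\OO_\cA^r$, which is the $\Z_p$-span of a basis of $\Qb_p^{\,s}$. We have $\Lambda\subseteq\OO_\fk^s$ for a fixed finite extension $\fk/\Q_p$ containing all $\sigma\cA$. Residue classes modulo $p^k$ will mean classes modulo $p^k\Lambda$.

In the ultrapower we obtain an internal set $\Sigma\subset\bFb^s$ of such vectors, with $\#\Sigma\gg X^{\theta+\varepsilon}$. To each $y\in\Sigma$ belong the forms $\lambda_i(y):=\lambda(\gamma_i)\in\Omega_\bF$, to which Proposition \ref{prop:trace} applies with $e=e_i$. They have two further properties.

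\begin{enumerate}[(1)]
\item We have $\lambda_i(y)=\sum_ag_a\,dy_a$ with $g_a\in\bFb$ and $pg_a\in(\OO_\fk)^*$, the ultrapower of $\OO_\fk$. This holds because $p\fd^{-1}$ is integral above the tame prime $p$.
\item The forms $\lambda_1(y),\ldots,\lambda_n(y)$ have the same $\bFb$-span as $dy_1,\ldots,dy_s$. Indeed, if $\gamma_i=b_i\,dz$, then the matrix $(\sigma b_i)$ is invertible, and each $dz_a$ is a multiple of $dz$ on the chart.
\end{enumerate}

Put $k_0=0$, and $k_i=\lceil(e_i+\eta)\log X/\log p\rceil$ for $1\leq i\leq n$. We take Zariski closures over the algebraically closed field $\bK:=(\Qb_p)^*\supset\bFb$.

\begin{lemma}\label{lem:dim}
Let $0\leq i\leq n$. If an internal subset $\Sigma'\subseteq\Sigma$ lies in one residue class modulo $p^{k_i}$, then its Zariski closure has dimension at most $n-i$.
\end{lemma}
\begin{proof}
Suppose that the closure has a component $V$ with $\dim V>n-i$. Let $F_0\subset\bK$ be a countable algebraically closed field over which $V$ is defined. The internal set $\Sigma'\cap V$ is dense in $V$, so it is not covered by finitely many proper closed subsets. As ultrapowers are countably saturated, it contains a generic point of $V$ over any given countable extension of $F_0$. For each standard $t$ we can therefore choose independent generic points $y^{(1)},\ldots,y^{(t)}\in\Sigma'$ of $V$ over $F_0$.

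Let $U_\nu$ be the span of $dy_1^{(\nu)},\ldots,dy_s^{(\nu)}$ in $\Omega_{\bK/F_0}$. These spaces have dimension $\dim V$, and their sum is direct. By (2), the space $U_\nu$ is spanned by the images of $\lambda_1(y^{(\nu)}),\ldots,\lambda_n(y^{(\nu)})$. For $i=0$ this is already a contradiction. For $i\geq1$, one of the first $i$ forms has non-zero image. Call it $\lambda^{(\nu)}$, and write $\lambda^{(\nu)}=\sum_ag_a^{(\nu)}dy_a^{(\nu)}$ as in (1).

Put $\kappa=s[\fk:\Q_p]$. By the pigeonhole principle there are $c_1,\ldots,c_t\in\Z^*$, not all zero, with $c_\nu\ll p^{\kappa k_i/t}$ and
$$\sum_\nu c_\nu\,pg_a^{(\nu)}\equiv0\pmod{p^{k_i}}\qquad(1\leq a\leq s).$$
We take $t$ so large that $c_\nu\ll X^{\eta/2}$. The form $\lambda=\sum_\nu c_\nu\lambda^{(\nu)}\in\Omega_\bF$ is non-zero, since its image in $\bigoplus U_\nu$ is non-zero. By Proposition \ref{prop:trace} it is $S$-integral, of size at most $X^{e_i+\eta/2}$ at $\infty$, and of size at most $1$ at the other places in $S$. Furthermore,
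$$\lambda=\sum_a\Big(\sum_\nu c_\nu g_a^{(\nu)}\Big)dy_a^{(1)}+\sum_{a,\nu}c_\nu g_a^{(\nu)}\,d\big(y_a^{(\nu)}-y_a^{(1)}\big).$$
Write each non-zero differential $dw$ on the right as $w\cdot dw/w$, and recall that $y^{(\nu)}\equiv y^{(1)}$ modulo $p^{k_i}$. We see that $\lambda$ has size at most $X^{-e_i-\eta}$ at $p$. The exponents add up to $-\eta/2$. This contradicts Proposition \ref{prop:van} for the set $S\cup\{p\}$.
\end{proof}

Put $\Sigma_0=\Sigma$. For $1\leq i\leq n$, let $\Sigma_i$ be a largest subset of $\Sigma_{i-1}$ cut out by one residue class modulo $p^{k_i}$. By Lemma \ref{lem:dim}, the closure of $\Sigma_{i-1}$ has dimension at most $n-i+1$. It is defined by finitely many equations, so it is an ultraproduct of algebraic sets of the same dimension defined in bounded degree. Lemma \ref{lem:cover} gives
$$\#\Sigma_{i-1}\ll p^{(k_i-k_{i-1})(n-i+1)}\,\#\Sigma_i.$$
Finally, $\#\Sigma_n\ll1$ by Lemma \ref{lem:dim}. Multiplying these estimates, we conclude that
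$$\#\Sigma\ll p^{k_1+\cdots+k_n}\ll X^{\theta+2n\eta}=X^{\theta+2\varepsilon/3}.$$
This contradicts $\#\Sigma\gg X^{\theta+\varepsilon}$.\qed

\section{Proofs of the main results}\label{sec:proofs}

When applying Proposition \ref{prop:count}, we absorb the constants of Proposition \ref{prop:minima} by increasing $\theta$ slightly.

\subsection{Proof of Theorem \ref{thm:sums}}
A primitive normal field is cyclic of prime degree. By the Kronecker--Weber theorem and the conductor-discriminant formula, there are $O(X^{1/(n-1)+\varepsilon})$ such fields, which is acceptable as $n\geq3$. By Proposition \ref{prop:red}, every other exception is generated by a unit of height at most $A\log X$. This unit defines an $S$-integral point $P$ for $C=\PP^1$ and $E=\{0,\infty\}$. Here $K_C+E$ is trivial, and Proposition \ref{prop:minima}(i) gives $M(\Gamma_P)\ll X^{1/2}$. Proposition \ref{prop:count} completes the proof.\qed

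\subsection{Proof of Theorem \ref{thm:exc}}
The upper bound follows from Lemma \ref{lem:curve}, Proposition \ref{prop:minima}(iii) and Proposition \ref{prop:count}. For the lower bound, consider
$$f(x)=x(x-m)(x^{n-2}+a_{n-3}x^{n-3}+\cdots+a_0)+1,\qquad a_i\in\Z,\ |a_i|\leq T.$$
If $f(u)=0$, then $u$ and $m-u$ are units. As a polynomial in $x$ and the $a_i$, $f$ is irreducible, since it is linear in $a_0$ with coprime coefficients. By Hilbert's irreducibility theorem, $\gg T^{n-2}$ of its specialisations are irreducible. Their discriminants are $\ll T^{2n-2}$. By Evertse's theorem \cite{Evertse}, the equation $u+u'=m$ has $O_n(1)$ solutions in units of a field of degree $n$, so each field occurs $O_n(1)$ times. We take $T$ to be a small multiple of $X^{1/(2n-2)}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Regard $C$ as a curve over $\Q$. For a suitable fixed $S$, a new point over $L$ defines an $S$-integral point $P$ of degree $n[K:\Q]$ with residue field $L$. Each $P$ arises at most $n$ times. By Lemma \ref{lem:curve} we have $h(P)\ll\log X$. As $K_C+E$ is ample, the same lemma gives $B(P)\gg\Delta_L^{2\delta}$ for some $\delta$ with $0<2\delta<1/n$.

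Let $\ell>n$ be a prime that divides $\Delta_L$ but not $\Delta_K$. Some prime of $K$ above $\ell$ is tamely ramified in $L$, and its exponent in the relative discriminant is at least $1/a(G)$. Hence $R_L\ll\Delta_L^{a(G)}$. Put $\theta=\min\{1/2,a(G)\}\geq1/n$. Parts (i) and (ii) of Proposition \ref{prop:minima} give
$$\min\{M(\Gamma_P),M(\Gamma'_P)\}\ll1+\Delta_L^{\theta-2\delta}\ll X^{\theta-2\delta}.$$
By Proposition \ref{prop:count} there are $O(X^{\theta-\delta})$ such points.\qed

\subsection{Proof of Corollary \ref{cor:KS}}
Summing Theorem \ref{thm:main} over all $G$, we see that $o(X^{1/2})$ extensions of degree $n$ with $\Delta_L\leq X$ have a new point. So it suffices to find $\gg X^{1/2}$ extensions with group $S_n$ and the prescribed completions.

For each partition of $n$, choose an additional prime of $K$ and prescribe there the unramified algebra with those residue degrees. This forces the group to be $S_n$, since a proper subgroup cannot meet every conjugacy class. Let $d=[K:\Q]$, and consider the polynomials $x^n+a_1x^{n-1}+\cdots+a_n\in\OO_K[x]$. By Krasner's lemma, the conditions at the finite places hold if $(a_i)$ lies in a suitable residue class. Those at the infinite places hold if $(a_i/T^i)$ lies in a suitable bounded non-empty open subset of $(K\otimes\R)^n$.

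For large $T$ this gives $\gg T^{dn(n+1)/2}$ polynomials. All conjugates of their roots are $\ll T$, so the fields they define satisfy $\Delta_L\ll T^{dn(n-1)}$. A field of degree $dn$ contains $O(T^{dn})$ algebraic integers with all conjugates $\ll T$, because the difference of any two has a conjugate of modulus at least $1$. We thus obtain $\gg T^{dn(n-1)/2}$ fields, and it remains to take $T$ to be a small multiple of $X^{1/(dn(n-1))}$.\qed

\end{document}
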